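\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cl}{{\mathcal Cl}}
\newcommand{\HC}{\mathfrak H^{\mathfrak c}_W}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fz}{\mathfrak z}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
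\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\fdeg}{fdeg}

\title[A uniform formula for spin fake degrees]
{Nilpotent orbits and a uniform formula for the spin fake degrees of Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spin fake degrees of a Weyl group are known from hook formulas in
the classical types and from computer tables in the exceptional types.
We prove one closed formula for all types. It is an average, over the
component group of a nilpotent element, of explicit products read off
from the centralizer of that element. The formula rests on a uniform
classification of the simple modules of the Hecke-Clifford algebra and
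on an extension of a formula of Solomon to all Springer fibers. The
latter also gives the relation between formal degrees and elliptic fake
degrees predicted by Ciubotaru and Opdam.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $W$ be an irreducible Weyl group of rank $n$, with reflection
representation $V$, degrees $d_1,\dots,d_n$ and coinvariant algebra
$(S^*V)_W$. Let $\Cl_V$ be the Clifford algebra of $V$. The
Hecke-Clifford superalgebra $\HC=\Cl_V\rtimes W$ is Morita
super-equivalent to the spin group algebra $\C W^-$, and
$\Cl_V\otimes(S^*V)_W$ is a graded form of its regular module. The
{\em spin fake degree} of a simple $\HC$-module $\chi$ is
$$
P_W(\chi,t)=\sum_k\dim\Hom_{\HC}\big(\chi,\Cl_V\otimes(S^kV)_W\big)\,t^k.
$$

These polynomials have been found one type at a time. Wan and Wang
\cite{WW} obtained a shifted hook formula in type $A$. Baltera and Wang
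\cite{BW1} gave the general definition, classified the simple modules
in types $B$ and $D$, and obtained hook formulas for them by means of
symmetric functions. For the exceptional types they produced tables of
coefficients by computer, starting from the spin character tables
\cite{BW2}.

\subsection{Goal}

Our aim is a single closed formula that covers every simple module of
every Weyl group and requires no character table of $W$ or of its
double cover. The proof uses general results on Springer fibers and
Hodge modules, and it does not distinguish between types.

\subsection{Formulation}\label{subsec:form}

Let $\fg$ be a simple complex Lie algebra with Weyl group $W$, and let
$G$ be its adjoint group. Complete a nilpotent element $e$ to an
$\mathfrak{sl}_2$-triple $(e,h,f)$, and decompose its centralizer into
eigenspaces of $\ad h$:
$$
\fg^e=\bigoplus_{j\ge0}\fg^e_j,\qquad \dim\fg^e=n+2d.
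$$
Here $d$ is the dimension of the Springer fiber $\B_e$, the variety of
Borel subalgebras containing $e$. The centralizer $R$ of the triple in
$G$ is reductive, with Lie algebra $\fr=\fg^e_0$ and component group
$A_e=R/R^\circ$. The Killing form of $\fg$ is nondegenerate on $\fr$.
We call $e$ {\em solvable} if $R^\circ$ is a torus. In that case $A_e$
acts on $\fr$, and we form the superalgebra
$$
\fC_e=\Cl_{\fr}\rtimes A_e .
$$

Let $\tau_0$ be a Chevalley anti-involution of $\fg$, such as the
transpose on $\mathfrak{sl}_{n+1}$. The elements of $G\tau_0$ which fix
$e$ and $f$ form a coset $R^-$ of $R$, and we put $A_e^-=R^-/R^\circ$.
To $\tau\in R^-$ we attach the product
\begin{equation}\label{eq:Theta}
\Theta_\tau(t)=
\frac{\prod_{j\ge1}\det(1+t^{j/2}\tau\mid\fg^e_j)}
     {\prod_{j\ge0}\det(1-t^{1+j/2}\tau\mid\fg^e_j)}.
\end{equation}

\subsection{Main results}

We first show that the simple $\HC$-modules $\chi_{e,\psi}$ are indexed
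by the pairs consisting of a solvable nilpotent orbit and a simple
$\fC_e$-module $\psi$ whose $A_e$-constituents occur in the Springer
correspondence; see Theorem~\ref{thm:class}. The modules
$\chi_{e,\psi}$ and $\psi$ have the same type, $\texttt M$ or
$\texttt Q$. The character of $\psi$ extends naturally to $A_e^-$, and
our main result, Theorem~\ref{thm:main}, is the formula
\begin{equation}\label{eq:intro}
P_W(\chi_{e,\psi},t)=\frac{(-t)^d\prod_{i=1}^n(1-t^{d_i})}{|A_e|}
\sum_{\tau\in A_e^-}\psi(\tau^{-1})\,\Theta_\tau(t).
\end{equation}

When $A_e$ is trivial, \eqref{eq:intro} is a single product. In type
$A$ it is the formula of \cite{WW}, and it gives products of the same
kind in the exceptional types. In type $B$ the hook formula of
\cite{BW1} is in general more compact than \eqref{eq:intro}, and so it
evaluates our sum. The method does not apply to noncrystallographic
groups.

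The main step is Theorem~\ref{thm:solomon}, an identity attached to any
automorphism or anti-automorphism of $\fg$ fixing $e$ and $f$. For
$s\in R$ it reads
\begin{equation}\label{eq:intro2}
\frac1{|W|}\sum_{w\in W}\tr\big(ws,H^*(\B_e)\big)
\frac{\det(1-w)}{\det(1-tw)}
=t^d\prod_{j\ge0}\frac{\det(1-t^{j/2}s\mid\fg^e_j)}
{\det(1-t^{1+j/2}s\mid\fg^e_j)}.
\end{equation}
For regular $e$ this is a consequence of Solomon's theorem on invariant
differential forms \cite{So}. In general we count differential forms on
the simultaneous resolution of a Slodowy slice. The relative symplectic
form then exchanges two specializations of the count, one of which is
topological.

\subsection{Connections}

The relation between spin representations and solvable nilpotent
elements was discovered case by case by Ciubotaru \cite{Ci1}. Ciubotaru
and He \cite{CH} explained it uniformly, using Green polynomials at
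$-1$ and the Dirac operator of \cite{BCT}. They attach an orbit to each
simple module and prove orthogonality relations, and they then
decompose the resulting characters type by type. Section~\ref{sec:simple}
recovers their assignment and orthogonality relations. What it adds is
the algebra $\fC_e$, which separates the simple modules attached to one
orbit. We use Kato's homological results \cite{Ka1,Ka2}, and the
passage from modules over a quadric to Clifford modules is in the
spirit of \cite{BEH}.

Ciubotaru and Opdam \cite{CO} introduced elliptic fake degrees and
noted their relation to \cite{BW1}. They conjectured, and checked in
some cases, that Lusztig's Fourier matrix carries them to formal
degrees of unipotent discrete series. Since the right side of
\eqref{eq:intro2} is essentially an adjoint $\gamma$-factor, the
prediction of \eqref{eq:intro2} is theirs; see
Corollary~\ref{cor:formal}. Later work on this Fourier transform
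includes \cite{Ci2,ACR}. We know of no earlier proof of
\eqref{eq:intro2} for all types.

The $\mathcal D$-module in our proof is the restriction to a slice of
the Harish-Chandra module of Hotta and Kashiwara \cite{HK}, whose Hodge
filtration was studied by Ginzburg \cite{Gi}. Related links between the
Poisson geometry of slices and Springer representations appear in
\cite{ES,BS}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the results from
Springer theory that we need.

In Section~\ref{sec:simple} we classify the simple $\HC$-modules and
compute their characters on $W$.

Section~\ref{sec:solomon}, which is independent of
Section~\ref{sec:simple}, proves the general form of \eqref{eq:intro2}
and applies it to formal degrees.

In Section~\ref{sec:sfd} we combine the two to obtain \eqref{eq:intro},
and we work out examples.

\section{The preliminaries}\label{sec:prelim}

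\subsection{Notation}

Modules over a superalgebra are $\Z_2$-graded. Morphisms may be odd and
obey the sign rule, and simple modules are counted up to parity. A
simple module has type $\texttt M$ or $\texttt Q$ according as its
endomorphism algebra has dimension $1$ or $2$. Characters are ordinary
traces, and a module shares its name with its character. For class
functions on $W$ we write
$(f,f')=|W|^{-1}\sum_wf(w)f'(w)$; recall that $w$ is conjugate to
$w^{-1}$. A determinant is taken on $V$ unless another space is shown.

For a $W$-module $L$, the $\HC$-module $\Cl_V\otimes L$ is induced from
$L$. Frobenius reciprocity and semisimplicity give
\begin{equation}\label{eq:frob}
\dim\Hom_{\HC}(\chi,\Cl_V\otimes L)=\dim\Hom_W(\chi,L).
\end{equation}
As in \cite{BW1}, let $H_W(\chi,t)$ be defined like $P_W(\chi,t)$, with
$S^*V$ in place of $(S^*V)_W$. Then
\begin{equation}\label{eq:molien}
H_W(\chi,t)=\frac{P_W(\chi,t)}{\prod_i(1-t^{d_i})}
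=\frac1{|W|}\sum_{w\in W}\frac{\chi(w)}{\det(1-tw)}.
\end{equation}

\begin{lem}\label{lem:zero}
Let a finite group $\Gamma$ act orthogonally on a nondegenerate
quadratic space $U$, and let $\psi$ be a module of
$\Cl_U\rtimes\Gamma$. If $\gamma\in\Gamma$ and
$\det(1+\gamma\mid U)=0$, then $\psi(\gamma)=0$.
\end{lem}

\begin{proof}
The $(-1)$-eigenspace of $\gamma$ is nonzero and nondegenerate, so it
contains a vector $u$ which is invertible in $\Cl_U$. We have
$u\gamma u^{-1}=-\gamma$.
\end{proof}

\subsection{Symmetries of a nilpotent element}

Let $\fh$ be the abstract Cartan algebra $\fb/[\fb,\fb]$ of $\fg$, and
take $V=\fh^*$. We denote the Killing quadratic form by $Q$, and fix an
orthonormal basis $x_1,\dots,x_n$ of $V$, so that $Q=\sum x_i^2$ on
$\fh$.

A {\em symmetry} of $(e,f)$ is a linear map $g$ of $\fg$ such that
$ge=e$, $gf=f$, and $\ep g$ is a Lie algebra automorphism for some sign
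$\ep=\ep(g)$. Such a map preserves $Q$ and satisfies $gh=\ep h$. Hence
it commutes with $\ad h$ and preserves each $\fg^e_j$. It permutes the
Borel subalgebras and so acts on $\B_e$. It acts on $\fh$ by
$v_g=\ep\delta$, where $\delta$ is the diagram automorphism induced by
$\ep g$.

We may assume that $\tau_0$ fixes a Cartan subalgebra containing $h$
pointwise. Then $(\tau_0e,-h,\tau_0f)$ is an $\mathfrak{sl}_2$-triple.
Its neutral element is conjugate to $h$, so the triple is conjugate to
$(e,h,f)$ by Mal'cev's theorem \cite[\S3.4]{CM}. Thus $R^-$ is not
empty, and
$$
A_e^\#=(R\sqcup R^-)/R^\circ=A_e\sqcup A_e^-
$$
is a group containing $A_e$ with index $2$. For $\tau\in R^-$ we have
$\ep(\tau)=-1$ and $\delta=-w_0$, where $w_0$ is the longest element of
$W$. Hence $v_\tau=w_0$. For solvable $e$ we put
$\fC_e^\#=\Cl_\fr\rtimes A_e^\#$.

\subsection{Springer modules}\label{subsec:springer}

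From now on $e,e'$ run over representatives of the nilpotent orbits,
ordered by inclusion of orbit closures. We use the Springer action in
the form of \cite{Lu1}, for which $H^0(\B_e)$ is trivial. The odd
homology of $\B_e$ vanishes \cite{DLP}. Put
$$
\fA=S^*V\rtimes W,\qquad J_e=H^*_{R^\circ}(\mathrm{pt})=\C[\fr]^{R^\circ},
$$
both graded by polynomial degree. Let $K_e=H_*(\B_e)$, graded by
$K_e^i=H_{2d-2i}(\B_e)$. Let $E_e$ be the $R^\circ$-equivariant
Borel-Moore homology of $\B_e$, graded in the same way. We shall use
three known facts.

\begin{enumerate}
\item[(A)] (The Springer correspondence; see \cite{BM}.) As a
$W\times A_e$-module, $K_e^0=\bigoplus_\phi\sigma_{e,\phi}\otimes\phi$.
The simple $A_e$-modules $\phi$ which occur are said to be {\em of
Springer type}. The $\sigma_{e,\phi}$ list the simple $W$-modules
without repetition. For $i>0$, every constituent of $K_e^i$ is some
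$\sigma_{e',\phi'}$ with $e'>e$.

\item[(B)] (See \cite{Lu3}.) $E_e$ is a graded $\fA\otimes J_e$-module,
on which $V$ acts by Chern classes. It is free over $J_e$, and its
fiber at $0$ is $K_e$. The element $Q\in\fA$ acts as $Q|_\fr\in J_e$.

\item[(C)] (Kato \cite[\S3]{Ka1},
\cite[Theorem~1.8, Remark~1.9, \S3]{Ka2}.) The $\fA$-module $E_e$ is
generated by $E_e^0=K_e^0$, and $\Ext^i_\fA(E_e,K_{e'}^*)=0$ unless
$e=e'$ and $i=0$.
\end{enumerate}
In (C), $K_{e'}^*$ is the dual module. Kato states these results for
the summands $\Hom_{A_e}(\phi,E_e)$ with $\phi$ of Springer type. The
other summands are zero, because the blocks of the generalized Springer
correspondence are orthogonal; see \cite[\S24]{Lu2} and \cite{RR}.

Let $p_e\in\C A_e$ be the sum of the central idempotents of the $\phi$
of Springer type, so that $\End_W(K_e^0)=p_e\C A_e$. Any module on
which $p_e$ acts as the identity is also said to be of Springer type.

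For $\tau\in R^-$, the automorphism $-\tau$ preserves $R^\circ$ and
$\B_e$, and it induces an operator $\tau_*$ on $E_e$. By transport of
structure, $\tau_*w\tau_*^{-1}=w_0ww_0$ for $w\in W$ and
$\tau_*x\tau_*^{-1}=-w_0(x)$ for $x\in V$. We declare that
\begin{equation}\label{eq:twist}
\tau\text{ acts on }E_e^i\text{ and on }K_e^i\text{ by }(-1)^iw_0\tau_* .
\end{equation}
This extends the action of $A_e$ to an action of $A_e^\#$ which
commutes with $\fA$. For solvable $e$ it is compatible with the natural
action of $A_e^\#$ on $J_e=\C[\fr]$, since the sign $(-1)^i$ cancels
the sign in $-\tau$.

For $a\in A_e^\#$, define a class function on $W$ by
$$
f_{e,a}(w)=\sum_i(-1)^i\tr(aw,K_e^i).
$$
By (A) and descending induction on $e$,
\begin{equation}\label{eq:span}
\sigma_{e,\phi}\in\operatorname{span}\{f_{e',a}\mid e'\ge e,\ a\in A_{e'}\}.
\end{equation}
The action of the finite group $W\rtimes A_e^\#$ generated by $W$,
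$A_e$ and the $\tau_*$ on $K_e$ is defined over $\Q$, hence self-dual.
So \eqref{eq:twist} gives
\begin{equation}\label{eq:ftau}
f_{e,\tau}(w)=\tr\big(ww_0\tau,H^*(\B_e)\big)\qquad(\tau\in R^-).
\end{equation}
On cohomology, a symmetry always acts geometrically, with no twist.

\section{The simple modules of the Hecke-Clifford algebra}
\label{sec:simple}

\subsection{Extensions between Springer modules}

Let $e$ be solvable. The functor $E_e\otimes_{J_e}-$ is exact, so it
induces an algebra homomorphism
$$
\La\fr=\Ext^*_{J_e}(\C,\C)\longrightarrow\Ext^*_\fA(K_e,K_e).
$$

\begin{lem}\label{lem:ext}
Let $e$ be solvable.
\begin{enumerate}
\item If $e'\not\le e$, then $\Ext^*_\fA(K_e,K_{e'})=0$.
\item Multiplication gives a linear isomorphism
$p_e\C A_e\otimes\La^k\fr\cong\Ext^k_\fA(K_e,K_e)$ for each $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $W$-modules as $\fA$-modules killed by $V$. By (A), (C) and
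descending induction on $e'$, the group
$\Ext^i_\fA(E_e,\sigma_{e',\phi'})$ vanishes for all $i$ if
$e'\not\le e$, and for all $i>0$ if $e'=e$. By (A) again, the same
holds with $K_{e'}$ in place of $\sigma_{e',\phi'}$. The Koszul
resolution $E_e\otimes\La^\bullet\fr^*\to K_e$ now gives (1). It also
shows that $\Ext^*_\fA(K_e,K_e)$ is the cohomology of
$\Hom_\fA(E_e,K_e)\otimes\La^\bullet\fr$.

Since $K_e^0$ generates $E_e$, restriction embeds $\Hom_\fA(E_e,K_e)$
into $\Hom_W(K_e^0,K_e)=p_e\C A_e$. Thus every homomorphism
$E_e\to K_e$ is the projection followed by a unique element of
$p_e\C A_e$. All of these kill $\fr^*E_e$, so the differential is zero
and (2) follows.
\end{proof}

In particular $\End_\fA(K_e)=p_e\C A_e$. So $A_e^\#$ acts on $K_e$
through this algebra, and each $\phi$ of Springer type acquires a
preferred extension to $A_e^\#$, still denoted by $\phi$. For any two
$A_e^\#$-modules $L,L'$ we have
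\begin{equation}\label{eq:coset}
\frac1{|A_e|}\sum_{\tau\in A_e^-}L(\tau^{-1})L'(\tau)
=\tr\big(A_e^-,\Hom_{A_e}(L,L')\big),
\end{equation}
where all elements of $A_e^-$ act in the same way on the right. For the
preferred extensions $L=\phi$ and $L'=\phi'$, this is
$\delta_{\phi,\phi'}$.

\subsection{The Dirac complex}

Let $c_i\in\Cl_V$ correspond to $x_i$, with $c_i^2=1$. The operators
$c_i'(u)=\sqrt{-1}\,(-1)^{|u|}uc_i$ on $\Cl_V$ satisfy the same
relations as the $c_i$, and they generate the algebra $\Cl_V'$ of
endomorphisms of the left $\Cl_V$-module $\Cl_V$. For any $e$, regard
$K_e$ as purely even and consider the odd $\HC$-endomorphism
$$
D=\sum_ic_i'\otimes x_i\quad\text{of}\quad\Cl_V\otimes K_e.
$$
It raises the degree in $K_e$ by one, and $D^2=1\otimes Q=0$ by (B). Let
$$
\cH_e=\ker D/\operatorname{im}D=\bigoplus_i\cH_e^i .
$$
This is an $\HC$-module with a commuting action of $A_e^\#$. Taking
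Euler characteristics and using \eqref{eq:frob}, we have
\begin{equation}\label{eq:euler}
(\chi,f_{e,a})=\sum_i(-1)^i\tr\big(a,\Hom_{\HC}(\chi,\cH_e^i)\big)
\end{equation}
for every $\HC$-module $\chi$.

As $\HC$ is semisimple, $\Hom_{\HC}(\cH_e,\cH_{e'})$ is the cohomology
of
\begin{equation}\label{eq:homcx}
\Hom_{\HC}(\Cl_V\otimes K_e,\Cl_V\otimes K_{e'})
=\big(\Cl_V'\otimes\Hom_\C(K_e,K_{e'})\big)^W
\end{equation}
for the supercommutator with $D$. Filter this complex by the Clifford
degree, which the differential raises by at most one. The associated
graded complex is $(\La V\otimes\Hom_\C(K_e,K_{e'}))^W$, with
differential
$$
\omega\otimes\xi\longmapsto\sum_i(x_i\wedge\omega)\otimes(x_i\xi-\xi x_i).
$$
This is the Koszul complex computing $\Ext^*_\fA(K_e,K_{e'})$. When
$e=e'$, its product induces the Yoneda product, up to the usual signs.

\begin{lem}\label{lem:blocks}
If $e$ is not solvable, then $\cH_e=0$. Every simple $\HC$-module
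occurs in $\cH_e$ for exactly one $e$.
\end{lem}

\begin{proof}
Suppose $[\fr,\fr]\ne0$. Invariant linear forms vanish on $[\fr,\fr]$
and $Q|_\fr$ is nondegenerate, so $Q|_\fr$ does not lie in the square
of the augmentation ideal of $J_e$. Hence there is a homomorphism of
augmented algebras $J_e\to\C[\eta]/(\eta^2)$ sending $Q|_\fr$ to
$\eta$. After this base change, the operator $\sum c_i'\otimes x_i$ on
$\Cl_V\otimes E_e$ takes the form $D+\eta D'$ and has square $\eta$.
Thus $DD'+D'D=1$ and $\cH_e=0$.

By \eqref{eq:span} the $f_{e,a}$ span the class functions, so by
\eqref{eq:euler} each simple module occurs in some $\cH_e$. If
$e\ne e'$ are solvable, we may assume $e'\not\le e$. By
Lemma~\ref{lem:ext}(1) the complex \eqref{eq:homcx} is then acyclic, so
$\cH_e$ and $\cH_{e'}$ have no common constituent.
\end{proof}

\begin{prop}\label{prop:end}
Let $e$ be solvable. The action of $A_e^\#$ on $\cH_e$ extends to a
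homomorphism $\fC_e^\#\to\End_{\HC}(\cH_e)$ whose image preserves each
$\cH_e^i$. The idempotent $p_e$ is central in $\fC_e$, and we obtain an
isomorphism of superalgebras
$$
p_e\fC_e\stackrel{\cong}{\longrightarrow}\End_{\HC}(\cH_e).
$$
\end{prop}

\begin{proof}
Choose a graded $W\times A_e^\#$-equivariant section of $E_e\to K_e$.
It identifies $E_e$ with $\C[\fr]\otimes K_e$, so that $x_i$ acts by a
polynomial function $x_i(s)\in\End_\C(K_e)$ of $s\in\fr$. Expand
$$
\sum_ic_i'\otimes x_i(s)=D+D_1(s)+D_2(s)+\cdots,
$$
with $D_k$ homogeneous of degree $k$ in $s$. Each $D_k(s)$ is an odd
$\HC$-endomorphism of $\Cl_V\otimes K_e$ of degree $1-k$. By (B) the
square of the sum is $Q(s)$. Its linear and quadratic terms give
$$
DD_1(s)+D_1(s)D=0,\qquad D_1(s)^2+DD_2(s)+D_2(s)D=Q(s).
$$
So $D_1(s)$ acts on $\cH_e$ with square $Q(s)$. Also
$aD_1(s)a^{-1}=D_1(as)$ for $a\in A_e^\#$. This defines the
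homomorphism.

The symbol of $D_1(s)$ in the Koszul complex represents, up to sign,
the first order deformation of $K_e$ obtained by restricting $E_e$ to
the tangent vector $s$ at $0$. This is the image of $s\in\La^1\fr$ in
$\Ext^1_\fA(K_e,K_e)$. Let $y$ run over a basis of $p_e\C A_e$, and let
$s_1,s_2,\dots$ be a basis of $\fr$. By Lemma~\ref{lem:ext}(2), the
symbols of the cocycles
$$
y\,D_1(s_{i_1})\cdots D_1(s_{i_k}),\qquad i_1<\dots<i_k,
$$
give a basis of the cohomology of the associated graded of
\eqref{eq:homcx}. Hence the spectral sequence of the filtration
degenerates, and these cocycles give a basis of $\End_{\HC}(\cH_e)$.
That is, $p_e\fC_e$ maps bijectively onto $\End_{\HC}(\cH_e)$.

Since $1-p_e$ kills $K_e$, the kernel of the homomorphism on $\fC_e$ is
$(1-p_e)\fC_e$. This is therefore a two-sided ideal, and
$p_e\fC_e(1-p_e)=0$. As $\fC_e$ is semisimple, $p_e$ is central.
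\end{proof}

\subsection{Classification and characters}

\begin{thm}\label{thm:class}
There is a bijection $(e,\psi)\mapsto\chi_{e,\psi}$ from the set of
pairs with $e$ solvable and $\psi$ a simple $\fC_e$-module of Springer
type onto the set of simple $\HC$-modules, determined by
$$
\psi=\Hom_{\HC}(\chi_{e,\psi},\cH_e).
$$
It preserves the types $\texttt M$ and $\texttt Q$. This equation makes
$\psi$ a $\fC_e^\#$-module, and as an $A_e^\#$-module
$\psi\cong\Hom_W(\chi_{e,\psi},K_e^0)$.
\end{thm}

\begin{proof}
For a module over a semisimple superalgebra, taking multiplicity spaces
is a type-preserving bijection from its simple constituents to the
simple modules of its endomorphism algebra. So the first two assertions
follow from Lemma~\ref{lem:blocks} and Proposition~\ref{prop:end}.

Let $\chi=\chi_{e,\psi}$. By \eqref{eq:euler}, $(\chi,f_{e',a})=0$ for
$e'\ne e$. By \eqref{eq:span}, no $\sigma_{e',\phi'}$ with $e'>e$
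occurs in $\chi$. Thus $\chi$ does not occur in $\Cl_V\otimes K_e^i$
for $i>0$, by (A) and \eqref{eq:frob}. Hence
$\psi=\Hom_{\HC}(\chi,\Cl_V\otimes K_e^0)$, and \eqref{eq:frob} gives
the last assertion.
\end{proof}

Call $\tau\in A_e^-$ {\em admissible} if $\det(1+\tau\mid\fr)\ne0$. By
Lemma~\ref{lem:zero}, $\psi(\tau^{-1})=0$ for all other $\tau$.

\begin{prop}\label{prop:char}
For $w\in W$ we have
$$
\chi_{e,\psi}(w)=\frac1{|A_e|}\sum_{\tau\ \mathrm{admissible}}
\psi(\tau^{-1})\,\frac{\det(1+w)}{\det(1+\tau\mid\fr)}\,f_{e,\tau}(w).
$$
\end{prop}

\begin{proof}
By \eqref{eq:span} it suffices to pair both sides with $f_{e',a}$ for
$a\in A_{e'}$. The left side gives $\delta_{e,e'}\psi(a)$, by
\eqref{eq:euler} and the preceding proof.

For the right side, put $\Delta(w)=\det(1+w)$, the character of $W$ on
$\Cl_V'$. Grade the complex \eqref{eq:homcx} by the degree of maps
$K_e\to K_{e'}$. The alternating trace of its endomorphism
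$\xi\mapsto a\xi\tau$ is $(\Delta f_{e,\tau},f_{e',a})$. The cohomology
is zero for $e'\ne e$. For $e'=e$ it lies in degree zero and equals
$p_e\C A_e\otimes\Cl_\fr$, on which the endomorphism is
$y\otimes c\mapsto ay\tau\otimes\tau^{-1}(c)$. Therefore
$$
(\Delta f_{e,\tau},f_{e',a})
=\delta_{e,e'}\det(1+\tau\mid\fr)\sum_\phi\phi(a)\phi(\tau),
$$
with $\phi$ of Springer type. The right side of the proposition thus
gives
$$
\delta_{e,e'}\sum_\phi\phi(a)\cdot\frac1{|A_e|}
\sum_{\tau\in A_e^-}\psi(\tau^{-1})\phi(\tau).
$$
By Theorem~\ref{thm:class}, the $A_e^\#$-module $\psi$ is a sum of
preferred extensions. So \eqref{eq:coset} shows that this expression is
$\delta_{e,e'}\psi(a)$.
\end{proof}

\section{The Solomon formula for Springer fibers}\label{sec:solomon}

In this section $e$ is an arbitrary nilpotent element. We shall prove
the following.

\begin{thm}\label{thm:solomon}
Let $g$ be a symmetry of $(e,f)$, and let $\ep=\ep(g)$. Then
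$$
\frac1{|W|}\sum_{w\in W}\tr\big(wg,H^*(\B_e)\big)
\frac{\det(1-\ep wv_g)}{\det(1-twv_g)}
=(\ep t)^d\prod_{j\ge0}
\frac{\det(1-\ep t^{j/2}g\mid\fg^e_j)}{\det(1-t^{1+j/2}g\mid\fg^e_j)}.
$$
\end{thm}

\subsection{The Slodowy slice}

Let $\fz=\fg^f$ and $\cS=e+\fz$, of dimension $m=n+2d$. Put
$$
Y=\{(x,\fb)\mid\fb\text{ a Borel subalgebra},\ x\in\cS\cap\fb\},
\qquad Z=\cS\times\fh .
$$
Let $\mu:Y\to\cS$ and $\nu:Y\to\fh$ be the natural maps. The image of
$\rho=(\mu,\nu):Y\to Z$ is $X=\cS\times_{\fh/W}\fh$. The following
properties are standard; see \cite{Sl,GG,LNS}.

\begin{enumerate}
\item[(S1)] $Y$ is smooth and irreducible of dimension $m$. The maps
$\mu$ and $\rho:Y\to X$ are projective and small. Over the regular
semisimple locus $\cS^{\rm rs}$, the map $Y\to X$ is an isomorphism and
$X\to\cS$ is a Galois covering with group $W$.

\item[(S2)] $\nu$ is smooth, and its relative tangent bundle $T_\nu$,
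of rank $2d$, carries a nondegenerate bivector $\widetilde\Pi$. The
tangent map $T\mu$ sends $\widetilde\Pi$ to the pullback of the Poisson
bivector $\Pi\in\C[\cS]\otimes\La^2\fz$ of $\cS$.

\item[(S3)] Let $z\in\C^*$ act on $\fg$ by $z^{2-\ad h}$ and on $\fh$
by $z^2$. This contracts $\cS$ to $e$ and lifts to $Y$, and restriction
is an isomorphism $H^*(Y)\cong H^*(\B_e)$.
\end{enumerate}
Here (S1) is inherited from the Grothendieck-Springer map through the
smooth map $G\times\cS\to\fg$. For (S2), the Grothendieck-Springer
space is a family of twisted cotangent bundles over $\fh$, with a
moment map to $\fg$. The same Hamiltonian reduction produces $Y$ from
this family and $\cS$ from $\fg$.

We grade by $\frac12\Z$ using (S3), so that $V\subset\C[\fh]$ has
degree $1$. The Killing form identifies $\fz^*$ with $\fg^e$, and
$\fg^e_j$ has degree $1+j/2$. Let $\Gamma$ be the group of pairs
$(g,wv_g)$, with $g$ a symmetry and $w\in W$. It acts on $Z$, preserves
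$X$, commutes with $\C^*$, and contains $W$ as a normal subgroup. The
generic symplectic leaves of $\cS$ carry the restrictions of the
Kostant-Kirillov forms. It follows that
\begin{equation}\label{eq:Pi}
\deg\Pi=-1,\qquad g\Pi=\ep(g)\Pi .
\end{equation}

\subsection{A Hodge module}

We use right $\mathcal D$-modules, and identify quasi-coherent sheaves
on affine varieties with their global sections. The canonical bundles
$\omega_Y$ and $\omega_\cS$ are placed in filtration degree $0$. Two
theorems of Saito are needed; see \cite[Th\'eor\`eme~5.3.1]{Sa1} and
\cite[Theorem~3.21]{Sa2}.

\begin{enumerate}
\item[(H1)] The filtered direct image of $\omega_Y$ under a projective
morphism is strict, that is, taking its cohomology commutes with $\gr$.
The cohomology modules underlie polarizable pure Hodge modules, and
correspond to the perverse cohomology of the direct image of
$\Q_Y[m]$.

\item[(H2)] Restriction is an equivalence between polarizable pure
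Hodge modules with a given strict support and generically defined
polarizable variations of Hodge structure on that support.
\end{enumerate}

By (S1) and (H1), $\rho_+\omega_Y$ is a single filtered module $(M,F)$,
the intersection cohomology Hodge module of $X$. Over $\cS^{\rm rs}$ it
carries a natural action of $\Gamma\times\C^*$. By (H2) this action
extends uniquely to $(M,F)$. For $\C^*$ and for the pairs $(g,v_g)$,
uniqueness shows that it is the action induced from $Y$.

Let $U$ be one of $\fz$, $\fh$ and $\fz\oplus\fh$, viewed as a space of
constant vector fields on $Z$. Let $M(U)=M\otimes\La^\bullet U$ be the
Koszul complex of their action, with $\La^iU$ in cohomological degree
$-i$ and filtration degree $i$. It computes the filtered direct image
of $M$ along the projection with fiber $U$.

\begin{lem}\label{lem:images}
The following hold equivariantly for $\Gamma\times\C^*$.
\begin{enumerate}
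\item The cohomology of $\gr M(\fh)^W$ is $\omega_\cS$, in
cohomological and filtration degree $0$.
\item The complex $\gr_pM(\fz\oplus\fh)$ is acyclic unless
$0\le p\le m$. The $i$th cohomology of $M(\fz\oplus\fh)$ is
$H^{i+m}(\B_e)$, on which $\C^*$ acts trivially and $(g,wv_g)$ acts as
$wg$.
\end{enumerate}
\end{lem}

\begin{proof}
The complex $M(\fh)$ represents $\mu_+\omega_Y$. By (S1) and (H1) it is
strict, and its cohomology is a single Hodge module with strict support
$\cS$. The group $W$ acts on this module by the extension of the
covering transformations. The invariant summand is generically the
constant variation of rank one, so by (H2) it is $\omega_\cS$. This
proves (1).

The complex $M(\fz\oplus\fh)$ represents the direct image of $\omega_Y$
to a point. So its cohomology is $H^{*+m}(Y)$, and $\gr_p$ computes the
cohomology of $\Omega_Y^{m-p}$. The action of $W$ just described is the
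one which defines the Springer action in \cite{Lu1}. Now (2) follows
from (S3).
\end{proof}

\subsection{The symplectic symmetry}

Powers of $\widetilde\Pi$ identify $\La^{d-k}T_\nu$ with
$\La^{d+k}T_\nu$. The group $W$ does not act on $Y$, so we express this
symmetry in terms of $M$ and $\Pi$, where its equivariance is visible.

\begin{prop}\label{prop:lefschetz}
The complex $\gr_pM(\fz)$ is acyclic unless $0\le p\le2d$.
Multiplication by $\Pi$ commutes with the differential of
$\gr M(\fz)=\gr M\otimes\La\fz$, and for $0\le k\le d$ the map
$$
\Pi^k:\gr_{d-k}M(\fz)\longrightarrow\gr_{d+k}M(\fz)[-2k]
$$
is a quasi-isomorphism.
\end{prop}

\begin{proof}
A map of vector bundles $\mathcal E\to\mathcal F$ has a Koszul
differential graded algebra $\La\mathcal E\otimes S^*\mathcal F$, with
$\mathcal E$ in cohomological degree $-1$. If the map is surjective
with kernel $\mathcal N$, the inclusion of $\La\mathcal N$ is a
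quasi-isomorphism. These algebras have a second grading in which
$\mathcal E$ and $\mathcal F$ have degree one. It is respected by all
the maps below, and it corresponds to the index $p$.

Put $U=\fz\oplus\fh$. Let $\mathcal L=\La T_Y\otimes S^*U$ be the
Koszul algebra of $T\rho:T_Y\to\mathcal O_Y\otimes U$, and let $L$ be
its algebra of global sections. The direct image $\rho_+\omega_Y$ is
computed by the Spencer complex
$\omega_Y\otimes\La T_Y\otimes\rho^*\mathcal D_Z$, whose associated
graded is $\omega_Y\otimes\mathcal L$ (cf.\ \cite{La}). Let $C$ be the
total \v Cech complex of $\omega_Y\otimes\mathcal L$ for a finite affine
cover of $Y$. It is a differential graded $L$-module, and by (H1) its
cohomology is $\gr M$, in degree zero. As $L$ lies in nonpositive
degrees, the canonical truncation $C_{\le0}$ is a submodule. We get
quasi-isomorphisms of differential graded $L$-modules
$$
C\longleftarrow C_{\le0}\longrightarrow\gr M,
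$$
where $L^{<0}$ acts by zero on $\gr M$. Forming Koszul complexes for
$\fz\subset L^0$, we get quasi-isomorphisms of modules over
$L\otimes\La\fz$:
\begin{equation}\label{eq:zigzag}
C\otimes\La\fz\longleftarrow C_{\le0}\otimes\La\fz
\longrightarrow\gr M(\fz).
\end{equation}

Now $\mathcal L\otimes\La\fz$ is the Koszul algebra of
$T_Y\oplus(\mathcal O_Y\otimes\fz)\to\mathcal O_Y\otimes U$. This map
is surjective because $\nu$ is smooth. Its kernel is the image of
$T_\nu$ under the embedding $\iota(\xi)=(\xi,-T\mu(\xi))$. Hence
$\iota:\La T_\nu\to\mathcal L\otimes\La\fz$ is a quasi-isomorphism of
algebras, and \eqref{eq:zigzag} yields
\begin{equation}\label{eq:rel}
H^i\big(\gr_pM(\fz)\big)\cong H^{i+p}(Y,\omega_Y\otimes\La^pT_\nu).
\end{equation}
This proves the first assertion.

Multiplication by $\widetilde\Pi$ on the right of \eqref{eq:rel}
corresponds to the action of the cocycle
$\iota(\widetilde\Pi)\in L\otimes\La\fz$ on the left. By (S2),
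$$
\iota(\widetilde\Pi)\equiv\mu^*\Pi\pmod{L^{<0}\otimes\La\fz}.
$$
So this cocycle acts on $\gr M(\fz)$ as multiplication by $\Pi$.
Finally, $\widetilde\Pi^k:\La^{d-k}T_\nu\to\La^{d+k}T_\nu$ is an
isomorphism of vector bundles, since $\widetilde\Pi$ is nondegenerate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:solomon}}

Fix $g$, and put $q=\ep t$ and $\gamma_w=(g,wv_g)$. For a graded module
write $\ch_w$ for the trace of $\gamma_w$, with the part of degree $k$
weighted by $t^k$. For a complex take the alternating sum. Each
$\gr_pM$ is finitely generated over the positively graded ring $\C[Z]$,
so its character lies in $\C((t^{1/2}))$.

Let $\la_1,\dots,\la_m$ be the eigenvalues of $t^{1+j/2}g$ on the
spaces $\fg^e_j$, and let $\theta_{w,1},\dots,\theta_{w,n}$ be those of
$twv_g$ on $V$. The weighted eigenvalues on $\fz$ and $\fh$ are their
inverses. Define
$$
\kappa_w(u)=\sum_pu^p\ch_w\gr_pM(\fz)
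=\prod_{i=1}^m(1-u/\la_i)\cdot\sum_pu^p\ch_w\gr_pM .
$$
By Proposition~\ref{prop:lefschetz} this is a polynomial
$\sum_{p=0}^{2d}\kappa_{w,p}u^p$. That proposition and \eqref{eq:Pi}
also give $\kappa_{w,d+k}=q^{-k}\kappa_{w,d-k}$. Hence
$q^p\kappa_{w,p}=q^d\kappa_{w,2d-p}$ for all $p$, and
\begin{equation}\label{eq:k1}
\kappa_w(q)=q^d\kappa_w(1).
\end{equation}

The character of $\gr M(\fz\oplus\fh)$ is
$\kappa_w(u)\prod_i(1-u/\theta_{w,i})$. By Lemma~\ref{lem:images}(2),
its value at $u=1$ is the character of $F_mM(\fz\oplus\fh)$, and this
subcomplex is quasi-isomorphic to the whole. The value is therefore
$(-1)^m\tr(wg,H^*(\B_e))$. As $m\equiv n\pmod2$, we find
\begin{equation}\label{eq:k2}
\kappa_w(1)=\tr\big(wg,H^*(\B_e)\big)
\prod_{i=1}^n\frac{\theta_{w,i}}{1-\theta_{w,i}}.
\end{equation}

The character of $\omega_\cS$ is $\prod_i\la_i/(1-\la_i)$. We take
characters in Lemma~\ref{lem:images}(1) and multiply by
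$\prod_i(1-u/\la_i)$, to get
\begin{equation}\label{eq:k3}
\frac1{|W|}\sum_{w\in W}\kappa_w(u)\prod_{i=1}^n(1-u/\theta_{w,i})
=\prod_{i=1}^m\frac{\la_i-u}{1-\la_i}.
\end{equation}
Both sides are polynomials in $u$, so we may put $u=q$. By
\eqref{eq:k1} and \eqref{eq:k2},
$$
\frac{q^d}{|W|}\sum_{w\in W}\tr\big(wg,H^*(\B_e)\big)
\prod_{i=1}^n\frac{\theta_{w,i}-q}{1-\theta_{w,i}}
=\prod_{i=1}^m\frac{\la_i-q}{1-\la_i}.
$$
Take a factor $-q$ out of each numerator. Since $m=n+2d$, dividing by
$q^d(-q)^n$ gives the theorem. \qed

\subsection{Formal degrees}

This subsection is not used later. Let $\mathbf G$ be the split adjoint
$p$-adic group whose dual group $\widehat G$ has Lie algebra $\fg$. Let
$q$ now be the order of the residue field, and give an Iwahori subgroup
volume one. A unipotent discrete series representation $\pi$ of
$\mathbf G$ has a parameter $(e,s,\varrho)$. Here $s$ is a semisimple
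element of the centralizer $\widehat R\subset\widehat G$ of the triple,
the centralizer $C_s$ of $s$ in $\widehat R$ is finite, and $\varrho$
is a simple $C_s$-module. The formula of Hiraga, Ichino and Ikeda,
proved in this setting in \cite{Re,Op,FOS}, takes the form
\begin{equation}\label{eq:HII}
\fdeg(\pi)=\frac{\dim\varrho}{|C_s|}\cdot\frac{(q-1)^n}{q^{n+d}}
\prod_{j\ge0}\frac{\det(1-q^{-j/2}s\mid\fg^e_j)}
{\det(1-q^{-1-j/2}s\mid\fg^e_j)}.
\end{equation}
The elliptic fake degrees of \cite{CO}, in our normalization of the
Springer action, are
$$
F_{e,\phi}(q)=\frac{(q-1)^n}{|W|}\sum_{w\in W}
\tr\big(w,\Hom_{A_e}(\phi,H^*(\B_e))\big)\frac{\det(1-w)}{\det(1-qw)}.
$$

\begin{cor}\label{cor:formal}
For every unipotent discrete series representation $\pi$ of $\mathbf G$,
$$
\fdeg(\pi)=\sum_\phi\frac{\dim\varrho\cdot\phi(s^{-1})}{|C_s|}\,
F_{e,\phi}(q).
$$
\end{cor}

\begin{proof}
The product in \eqref{eq:HII} equals
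$$
q^{n+2d}\prod_{j\ge0}\frac{\det(1-q^{j/2}s^{-1}\mid\fg^e_j)}
{\det(1-q^{1+j/2}s^{-1}\mid\fg^e_j)}.
$$
Apply Theorem~\ref{thm:solomon} with $t=q$, taking for $g$ the image of
$s^{-1}$ in $R$.
\end{proof}

When $\widehat R$ is finite, the coefficient of $F_{e,\phi}$ is the
entry $\{(s,\varrho),(1,\phi)\}$ of Lusztig's Fourier matrix for
$\widehat R$. The corollary is the relation predicted in \cite{CO}, for
split adjoint groups and with the matrix entries written out.

\section{The spin fake degrees of all Weyl groups}\label{sec:sfd}

\subsection{The uniform formula}

Recall the products $\Theta_\tau(t)$ from \eqref{eq:Theta}.

\begin{thm}\label{thm:main}
Let $\chi_{e,\psi}$ be a simple $\HC$-module, with $\psi$ extended to
$\fC_e^\#$ as in Theorem~\ref{thm:class}. Then
\begin{equation}\label{eq:main}
H_W(\chi_{e,\psi},t)=\frac{(-t)^d}{|A_e|}
\sum_{\tau\in A_e^-}\psi(\tau^{-1})\,\Theta_\tau(t),
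\end{equation}
for any choice of representatives $\tau\in R^-$. Equivalently, the spin
fake degree of $\chi_{e,\psi}$ is given by \eqref{eq:intro}.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:solomon} to $g=\tau\in R^-$, for which $\ep=-1$
and $v_g=w_0$. Replacing $w$ by $ww_0$ and using \eqref{eq:ftau}, we
get
\begin{equation}\label{eq:spinsol}
\frac1{|W|}\sum_{w\in W}f_{e,\tau}(w)\frac{\det(1+w)}{\det(1-tw)}
=(-t)^d\det(1+\tau\mid\fr)\,\Theta_\tau(t).
\end{equation}
In particular, for admissible $\tau$ the function $\Theta_\tau$ is
rational in $t$ and depends only on the component of $\tau$. The other
terms of \eqref{eq:main} vanish by Lemma~\ref{lem:zero}. Now substitute
Proposition~\ref{prop:char} into \eqref{eq:molien} and apply
\eqref{eq:spinsol}.
\end{proof}

By \cite[Proposition~3.8]{BW1}, the corresponding simple
$\C W^-$-module has spin fake degree $2P_W(\chi_{e,\psi},t)$ if $n$ is
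odd and $\psi$ has type $\texttt M$, and $P_W(\chi_{e,\psi},t)$
otherwise.

The next proposition shows that \eqref{eq:main} can be used without
knowing the Springer correspondence. The only input is the action of
$R\sqcup R^-$ on $\fg^e$.

\begin{prop}\label{prop:detect}
Let $e$ be solvable. A simple $\fC_e$-module $\psi$ is of Springer type
if and only if it has an extension to $\fC_e^\#$ for which the right
side of \eqref{eq:main} is nonzero. In that case it has exactly two
extensions, and they give $H_W(\chi_{e,\psi},t)$ and its negative.
\end{prop}

\begin{proof}
Two extensions differ on $A_e^-$ by an even $\fC_e$-automorphism of
$\psi$. This is a scalar, and its square is $1$. Together with
Theorem~\ref{thm:main}, this settles the case of Springer type.

Otherwise $p_e\psi=0$, as $p_e$ is central. If $p_e$ kills an
$A_e$-module $L$, it also kills
$\fC_e\otimes_{\C A_e}L\cong\La\fr\otimes L$. So $p_e$ kills
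$\psi\otimes(\La\fr)^{\otimes k}$ for all $k$. Suppose that $\psi$
extends. Consider the function on $A_e^-$ equal to
$\psi(\tau^{-1})/\det(1+\tau\mid\fr)$ for admissible $\tau$, and to $0$
otherwise. By polynomial interpolation it is a linear combination of
the characters of these tensor products at $\tau^{-1}$. On the other
hand, $\tau\mapsto f_{e,\tau}(w)$ is a combination of characters of
Springer type. By \eqref{eq:coset} and \eqref{eq:spinsol}, the right
side of \eqref{eq:main} is zero.
\end{proof}

\subsection{Lowest terms and palindromicity}

Let $N$ be the number of reflections in $W$. The palindromicity below
was established type by type in \cite{BW1,BW2}.

\begin{prop}
The polynomial $P(t)=P_W(\chi_{e,\psi},t)$ is divisible by $t^d$, and
its coefficient of $t^d$ is $\dim\psi^{A_e}$. Moreover
$P(t)=t^NP(t^{-1})$.
\end{prop}

\begin{proof}
We have $\Theta_\tau(0)=1$. So by \eqref{eq:main} and \eqref{eq:coset},
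$t^d$ divides $P(t)$, and its coefficient is, up to sign, the trace of
$A_e^-$ on $\psi^{A_e}$. This coset acts there by a single sign, given
by the preferred extension of the trivial module. As the coefficient is
nonnegative, it equals $\dim\psi^{A_e}$.

By Lemma~\ref{lem:zero}, only elements with $\det w=1$ contribute to
\eqref{eq:molien}. For each of them, the polynomial
$\prod_i(1-t^{d_i})/\det(1-tw)$ is palindromic of degree
$\sum_i(d_i-1)=N$.
\end{proof}

\subsection{Product formulas}

\begin{cor}\label{cor:product}
Let $e$ be solvable with $A_e=1$, and put $k=\dim\fr$. Exactly one
simple $\HC$-module $\chi_e$ is attached to $e$, and for any
$\tau\in R^-$,
$$
H_W(\chi_e,t)=2^{\lceil k/2\rceil}\,t^d\,\Theta_\tau(t).
$$
Suppose in addition that $e$ is regular in the Levi factor $\fl$ of a
parabolic subalgebra $\fl\oplus\fn$, with the triple chosen in $\fl$.
If $m_1,\dots,m_{n-k}$ are the exponents of $[\fl,\fl]$, then
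$$
H_W(\chi_e,t)=\frac{2^{\lceil k/2\rceil}\,t^d}{(1-t)^k}
\prod_{i=1}^{n-k}\frac{1+t^{m_i}}{1-t^{m_i+1}}
\prod_{j\ge1}\Big(\frac{1-t^j}{1-t^{j+2}}\Big)^{\dim(\fn\cap\fg^e_j)}.
$$
\end{cor}

\begin{proof}
The unique simple module of $\fC_e=\Cl_\fr$ has dimension
$2^{\lceil k/2\rceil}$, and $\tau$ acts on it by a sign. The overall
sign in \eqref{eq:main} is fixed by positivity.

For the second formula we may take $\fl$ standard. Then $\tau_0$
preserves a principal $\mathfrak{sl}_2$ of $\fl$ and acts on it by
transposition. Choosing $e$ and $f$ to be symmetric matrices in this
$\mathfrak{sl}_2$, we have $\tau_0\in R^-$. The map $\tau_0$ fixes the
invariant polynomials of $\fl$, so it is the identity on the Kostant
section $f+\fl^e$, and hence on $\fl^e$. It also exchanges
$\fn\cap\fg^e_j$ with the corresponding subspace of the opposite
nilradical. Since $e$ is solvable, $\fr$ is the center of $\fl$.
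Evaluating \eqref{eq:Theta} gives the formula.
\end{proof}

\begin{example}
In type $A_n$ the solvable orbits are given by the strict partitions
$\la$ of $n+1$, and $A_e=1$. If $\la$ has $\ell$ parts, then $k=\ell-1$
and $d=n(\la)=\sum_a(a-1)\la_a$. A pair $a<b$ contributes to
$\fn\cap\fg^e$ the weights
$j=\la_a-\la_b,\la_a-\la_b+2,\dots,\la_a+\la_b-2$. The last product in
Corollary~\ref{cor:product} telescopes, and $H_W(\chi_e,t)$ equals
$$
2^{\lfloor\ell/2\rfloor}t^{n(\la)}(1-t)
\prod_a\frac{(1+t)\cdots(1+t^{\la_a-1})}{(1-t)\cdots(1-t^{\la_a})}
\prod_{a<b}\frac{1-t^{\la_a-\la_b}}{1-t^{\la_a+\la_b}}.
$$
This is a form of the shifted hook formula of \cite{WW}.
\end{example}

\begin{example}
For the orbit $A_4+A_1$ in $E_6$ we have $k=1$ and $d=5$. The exponents
are $1,1,2,3,4$, and the weights on $\fn\cap\fg^e$ are $1,3,4,5,7$. The
spin fake degree is
$$
2t^5(1+t)^2(1+t^2)^2(1+t^3)^2(1+t^4)^2(1+t^6).
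$$
Its coefficients begin $2,4,6,12,18,24,34$, as in the column
$128_s^{\texttt Q}$ of \cite{BW2}.
\end{example}

\subsection{Examples with $-1\in W$}

If $-1\in W$, then $R^-=\tau_1R$, where
$\tau_1=-\exp(\frac{\pi\sqrt{-1}}2\ad h)$ acts on $\fg^e_{2i}$ by
$(-1)^{i+1}$. In particular, if $R=1$ and $\fg^e$ has weights
$2m_1,2m_2,\dots$, then
$$
H_W(\chi_e,t)=t^d\prod_i\frac{1-(-t)^{m_i}}{1-(-t)^{m_i+1}}.
$$

\begin{example}
For the orbit $E_8(a_1)$ we have $R=1$ and $d=1$, and the $m_i$ are
$1,5,7,9,11,13,14,17,19,23$. The spin fake degree begins
$t+t^2+t^6+2t^7+2t^8+t^9+t^{10}+2t^{11}$, as in the column $112_s$ of
\cite{BW2}.
\end{example}

\begin{example}
For the orbit $(3,1,1)$ in $\mathfrak{so}_5$ we have $d=1$ and
$R=O(2)$, with $\fg^e_0=\det$ and $\fg^e_2=\C\oplus\C^2$. The algebra
$\fC_e$ has one simple module, of dimension $2$. The element $\tau_1a$
is admissible exactly when $a$ is a reflection, and
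$$
H_W(\chi_{e,\psi},t)=\frac{t(1+t)^2(1-t)}{(1-t)(1-t^2)^2(1+t^2)}.
$$
The spin fake degree is $t(1+t)^2$, the value of the type $B_2$ hook
formula of \cite{BW1} at the partition $(1,1)$.
\end{example}

\begin{example}
For the orbit $G_2(a_1)$ we have $d=1$ and $R=S_3$. Here $\fg^e_2$ is
the permutation module and $\fg^e_4$ is the sign module. The products
are listed in Table~A.

\begin{center}
\vspace{.2cm}
Table A: The products for $G_2(a_1)$

\vspace{.2cm}
\begin{tabular}{|l|l|}\hline
$a\in S_3$ & $(1-t^2)(1-t^6)\,\Theta_{\tau_1a}(t)$\\ \hline
identity & $(1+t)^2(1+t+t^2)$\\
transposition & $(1+t)(1+t^3)$\\
$3$-cycle & $(1-t^2)^2$\\ \hline
\end{tabular}
\vspace{.2cm}
\end{center}

The trivial and the two-dimensional modules of $S_3$ give the spin fake
degrees $t+t^2+t^4+t^5$ and $t^2+2t^3+t^4$. These are the columns
$2_{sss}$ and $2_{ss}$ of \cite{BW2}. The sign module, which is not of
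Springer type, gives $0$, in accordance with
Proposition~\ref{prop:detect}.
\end{example}

\end{document}
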